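\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Hilbert functions of ideals containing products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any field and let $M\subseteq K[x_1,\dots,x_n]$ be an ideal generated by products of linear forms and containing a regular sequence of degrees $a_1\leq\dots\leq a_t$. We give a short proof of Abedelfatah's theorem that every graded ideal $I\supseteq M$ has the Hilbert function of an ideal containing $x_1^{a_1},\dots,x_t^{a_t}$. The proof treats all degrees at once: one exact sequence shows that the Hilbert function of $I$ is the pointwise minimum of the Hilbert functions of finitely many such ideals.
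\end{abstract}
\maketitle

\section{Introduction}
Let $I$ be a graded ideal of $S=K[x_1,\dots,x_n]$ containing a regular sequence of forms of degrees $a_1\leq\dots\leq a_t$. The Eisenbud--Green--Harris (EGH) conjecture \cite{EGH} predicts that some ideal containing $x_1^{a_1},\dots,x_t^{a_t}$ shares its Hilbert function with $I$. Abedelfatah proved this for regular sequences that split into linear factors \cite{A1}, and then whenever the sequence lies in an ideal $M\subseteq I$ generated by products of linear forms \cite[Theorem 3.4]{A2}. The second result covers all monomial ideals, extending the quadratic case of Caviglia, Constantinescu and Varbaro \cite{CCV}. Here we give a simpler proof of it, over an arbitrary field.

The proof in \cite{A2} and its later version by Caviglia, De Stefani and Sbarra \cite[Theorem 4.9]{CDS} work with two consecutive degrees at a time. Given a product $\ell_1\cdots\ell_r\in I$ and a degree $d$, one reorders the factors so that a list of dimension inequalities holds, uses these to construct an ideal that matches $I$ in degrees $d$ and $d+1$, and then patches together the ideals found for the different $d$. A recent preprint of OpenAI \cite{O} presents a proof of the whole conjecture in characteristic zero. It relies on division algebras and topological $K$-theory, and we do not use it.

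We keep three things from \cite{A1,A2}: induction through the hyperplanes $\ell_j=0$, the exact sequence of multiplication by $\ell_j$, and the stacking of lex-plus-powers ideals along the powers of a variable. The new step is to intersect the ideals supplied by the induction over all the factors not yet used. Then \emph{every} ordering of the factors gives an ideal containing the powers, and the Hilbert function of $I$ is the minimum of their Hilbert functions. So no ordering has to be chosen, and there are no dimension inequalities to verify and no reduction to two degrees. Carrying a bound on Krull dimension through the induction, in place of a regular sequence, also removes the field extension and the prime avoidance argument of \cite{A2}. Like the earlier proofs, ours uses the theorems of Macaulay and Clements--Lindstr\"om.

\section{Preliminaries and notations}
All ideals are graded, and the unit ideal is allowed. We put $H(S/I,d)=\dim_K(S/I)_d$, which is $0$ for $d<0$, and call $H(S/I)$ the Hilbert function of $I$. Inequalities, maxima and minima of Hilbert functions are taken pointwise. The zero ring has Krull dimension $-1$.

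Throughout, $\ba=(a_1,\dots,a_t)$ with $0\leq t\leq n$ and $1\leq a_1\leq\dots\leq a_t$. A regular sequence of forms $f_1,\dots,f_t$ has \emph{type} $\ba$ if $\deg f_i=a_i$ for all $i$. Order the monomials of each degree lexicographically, with $x_1>\dots>x_n$. An ideal is \emph{lex} if each of its components is spanned by an initial segment of this order, starting from the largest monomial. An \emph{$\ba$-lex-plus-powers} ideal is the sum of $\langle x_1^{a_1},\dots,x_t^{a_t}\rangle$ and a lex ideal. A sum of such ideals is again one.

\begin{thm}[Macaulay \cite{Ma} for $t=0$; Clements--Lindstr\"om \cite{CL}]\label{CL}
Every ideal of $S$ containing $x_1^{a_1},\dots,x_t^{a_t}$ has the Hilbert function of an $\ba$-lex-plus-powers ideal.
\end{thm}

For this formulation see \cite[Theorem 2.1]{CDS}. The next observation is also known; see Caviglia and Kummini \cite[Section 2]{CK}.

\begin{lem}\label{lattice}
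Let $N_1,\dots,N_s$ be $\ba$-lex-plus-powers ideals, where $s\geq1$.
\begin{itemize}
\item[(a)] If $H(S/N_i)\geq H(S/N_j)$, then $N_i\subseteq N_j$.
\item[(b)] $H(S/\bigcap_iN_i)=\max_iH(S/N_i)$ and $H(S/\sum_iN_i)=\min_iH(S/N_i)$.
\end{itemize}
\end{lem}

\begin{proof}
Initial segments of a total order are nested. Hence in each degree the components of $N_1,\dots,N_s$ are totally ordered by inclusion.
\end{proof}

\section{The main results}

\begin{defn}
As in \cite{A2}, an ideal generated by products of linear forms is called \emph{totally reducible}. We call an ideal $I\subseteq S$ \emph{$\ba$-split} if, for each $1\leq i\leq t$, it contains an ideal $M_i$ generated by products of at most $a_i$ linear forms such that $\dim S/M_i\leq n-i$.
\end{defn}

\begin{lem}\label{split}
\begin{itemize}
\item[(a)] If $I$ contains a totally reducible ideal $M$, and $M$ contains a regular sequence $f_1,\dots,f_t$ of type $\ba$, then $I$ is $\ba$-split.
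\item[(b)] If $I$ is $\ba$-split, $t\geq1$ and $0\neq\ell\in S_1$, then the image in the polynomial ring $S/\langle\ell\rangle$ of any ideal containing $I$ is $(a_2,\dots,a_t)$-split.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $M_i$ be generated by those of the products generating $M$ that have degree at most $a_i$. Then $f_1,\dots,f_i\in M_i$, so $\dim S/M_i\leq n-i$.

(b) Use the images of $M_2,\dots,M_t$: we have $\dim S/(M_{i+1}+\langle\ell\rangle)\leq(n-1)-i$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a totally reducible ideal containing a regular sequence of type $\ba$. Then every ideal $I\supseteq M$ has the Hilbert function of an $\ba$-lex-plus-powers ideal, and so of a monomial ideal containing $x_1^{a_1},\dots,x_t^{a_t}$.
\end{thm}

\begin{proof}
By Lemma \ref{split}(a) it suffices to prove the conclusion for every $\ba$-split ideal $I\neq S$. We use induction on $t$, the case $t=0$ being Macaulay's theorem. Let $t\geq1$. Since $M_1\neq0$, the ideal $I$ contains a nonzero product of linear forms $\ell_1\cdots\ell_r$ with $1\leq r\leq a_1$.

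Put $T=K[x_2,\dots,x_n]$ and $[r]=\{1,\dots,r\}$. For $A\subseteq[r]$ let $I(A)=(I:\prod_{i\in A}\ell_i)$, so that $I(\emptyset)=I$ and $I([r])=S$. For $A\subsetneq[r]$ and $j\in[r]\setminus A$, Lemma \ref{split}(b) and the induction hypothesis, applied in $S/\langle\ell_j\rangle\cong T$, give an $(a_2,\dots,a_t)$-lex-plus-powers ideal $L(A,j)\subseteq T$ with
\[
H(T/L(A,j))=H\bigl(S/(I(A)+\langle\ell_j\rangle)\bigr).
\]
Define
\[
L(A)=\bigcap_{j\in[r]\setminus A}L(A,j).
\]
If $A\subseteq B\subsetneq[r]$, then $I(A)\subseteq I(B)$, so $L(A,j)\subseteq L(B,j)$ for all $j\notin B$ by Lemma \ref{lattice}(a). Hence $L(A)\subseteq L(B)$. Therefore every maximal chain $C$ of subsets $\emptyset=A_0\subset A_1\subset\dots\subset A_r=[r]$ defines an ideal
\[
J(C)=L(A_0)\oplus x_1L(A_1)\oplus\dots\oplus x_1^{r-1}L(A_{r-1})\oplus x_1^rS
\]
of $S$, and this ideal contains $x_1^{a_1},\dots,x_t^{a_t}$.

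For $j\in[r]\setminus A$, the exact sequence
\[
0\to\bigl(S/I(A\cup\{j\})\bigr)(-1)\xrightarrow{\ \ell_j\ }S/I(A)\to S/(I(A)+\langle\ell_j\rangle)\to0
\]
gives
\[
H(S/I(A),d)=H(T/L(A,j),d)+H(S/I(A\cup\{j\}),d-1).
\]
The left side does not depend on $j$, so the first summand is largest exactly when the second is smallest. By Lemma \ref{lattice}(b), this means that
\[
H(S/I(A),d)=H(T/L(A),d)+\min_{j\in[r]\setminus A}H(S/I(A\cup\{j\}),d-1).
\]
Apply this identity $r$ times, starting from $A=\emptyset$. Since $S/I([r])=0$, we get for every $d$
\begin{equation}\label{min}
H(S/I,d)=\min_C\sum_{i=0}^{r-1}H(T/L(A_i),d-i)=\min_CH(S/J(C),d).
\end{equation}
By Theorem \ref{CL}, each $J(C)$ has the Hilbert function of an $\ba$-lex-plus-powers ideal. By \eqref{min} and Lemma \ref{lattice}(b), the sum of these lex-plus-powers ideals has the Hilbert function of $I$.
\end{proof}

Monomial ideals are totally reducible, so we may take $M=I$.

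\begin{cor}
A monomial ideal containing a regular sequence of type $\ba$ has the Hilbert function of a monomial ideal containing $x_1^{a_1},\dots,x_t^{a_t}$.
\end{cor}

\begin{rem}
The ordering of the factors chosen in \cite{A2} for the degree $d$ corresponds to a chain that attains the minimum \eqref{min} in that degree. No single chain need attain it in all degrees. For example, take $I=\langle x^2,xy,y^3,y^2z,yz^2\rangle\subseteq K[x,y,z]$, $\ba=(2)$ and $\ell_1\ell_2=xy$. The two ideals $J(C)$ have Hilbert functions $(1,3,4,3,3,\dots)$ and $(1,3,5,2,2,\dots)$, while $H(S/I)=(1,3,4,2,2,\dots)$.
\end{rem}

The Cohen--Macaulay refinement in \cite{A2} follows, as it does there, by Artinian reduction.

\begin{thm}\label{CM}
In Theorem \ref{main}, suppose also that $I$ has height $t$ and that $S/I$ is Cohen--Macaulay. Then there is a monomial ideal $L\subseteq K[x_1,\dots,x_t]$ containing $x_1^{a_1},\dots,x_t^{a_t}$ such that $S/LS$ is Cohen--Macaulay and $H(S/LS)=H(S/I)$.
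\end{thm}

\begin{proof}
Extending $K$ preserves the hypotheses, and the Hilbert function of a monomial ideal is the same over all fields, so assume that $K$ is infinite. Let $f_1,\dots,f_t\in M$ be the regular sequence, and choose $n-t$ linear forms that are a system of parameters for $S/\langle f_1,\dots,f_t\rangle$. They are also a system of parameters for $S/I$, and hence a regular sequence on it. The quotient of $S$ by these forms is a polynomial ring $\overline S\cong K[x_1,\dots,x_t]$. In it, the images of the $f_i$ are a system of parameters, hence a regular sequence of type $\ba$, and they lie in the totally reducible ideal $\overline M\subseteq\overline I$.

Theorem \ref{main} gives a monomial ideal $L\subseteq\overline S$ containing the powers, with $H(\overline S/L)=H(\overline S/\overline I)$. The ring $S/LS$ is a polynomial ring in $n-t$ variables over the Artinian ring $\overline S/L$, so it is Cohen--Macaulay. Both $S/LS$ and $S/I$ have Hilbert series $(1-z)^{t-n}\sum_dH(\overline S/L,d)z^d$.
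\end{proof}

The application in \cite{A2} to $h$-vectors of Cohen--Macaulay simplicial complexes is obtained by polarizing the ideal $L$ of Theorem \ref{CM}, and that step is unchanged.

\end{document}
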